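\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\def\ot{\otimes}
\def\ep{\varepsilon}
\def\gr{\operatorname{gr}}
\def\Vect{\operatorname{Vect}}
\def\M{\mathcal{M}}
\def\C{\mathcal{C}}

\title{Liftings as cocycle deformations via Ore extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Grunenfelder and Mastnak that
the liftings of a Nichols algebra of special finite Cartan type over a
finite abelian group are cocycle deformations of each other. A Galois
object is built from the ground field by successive truncated Ore
extensions, and generation in degree one ensures that the process does
not stop too early. The argument involves no root systems, defining
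relations or lists of liftings, and it applies to every finite
dimensional pointed Hopf algebra with abelian group of points.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic zero, $G$ a
finite abelian group, and $V$ a crossed (Yetter-Drinfeld) $kG$-module
with Nichols algebra $B(V)$. A lifting of $B(V)\# kG$ is a pointed Hopf
algebra $H$ whose coradical filtration gives $\gr H\cong B(V)\# kG$. The
main theorem of Grunenfelder and Mastnak \cite[Theorem 3.3]{GM} says
that, for $V$ of special finite Cartan type, any two liftings are
cocycle deformations of each other.

The proof in \cite{GM} starts from the list of liftings found by
Andruskiewitsch and Schneider \cite{AS2}. It shows that their defining
ideals are conjugate, and needs Masuoka's verification
\cite[Appendix]{Ma} that a certain algebra is not zero. In \cite{AS2}
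the list is proved complete when the diagonal entries of the braiding
have order greater than $7$; for smaller orders the Serre relations may
deform as well. Angiono and Garc\'\i a Iglesias \cite{AGI} proved the
theorem for all finite dimensional Nichols algebras of diagonal type.
Following \cite{AAGMV}, they impose the relations of \cite{An} in stages
and check, in more than fifty pages of cases, that the quotients do not
vanish. There is also a cohomological route \cite{AAM,AKM}, which
requires the vanishing of a third cohomology group and an inspection of
the relations.

In this paper we adjoin generators instead of imposing relations, so
that no question of vanishing arises. Starting from $E=k$, we enlarge an
$H$-comodule algebra $E$ with one-dimensional socle to an algebra
$E[x]/(x^N-b)$ of the same kind. When this is no longer possible, all
$E$-bimodules of length two split as left modules. These bimodules
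generate the tensor category of all bimodules. It follows that $E$ is an
injective comodule, and then $E\# kG$ provides the cocycle.

Apart from textbook material, we rely on one substantial theorem,
generation in degree one (Theorem \ref{gen}). It is a statement about
graded Hopf algebras, and in the lifting method it is the step before
the liftings are studied. It is also used in \cite[Corollary 3.4]{GM}
and \cite[Theorem 1.1]{AGI}, in addition to the work just described. If
$|G|$ has no prime divisor smaller than $11$, then the case of it proved
in \cite[Theorem 5.5]{AS2} is all we need.

The use of Galois objects goes back to \cite{DT,Sch,Ma}. Our chain of
algebras is modelled on the chains of coideal subalgebras of a Nichols
algebra in \cite{HS}, and the passage to bimodules imitates the
reflections of \cite{He}, in the categorical reading of \cite{BLS,LP}.
The theory of reflections itself is not needed.

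Section \ref{s1} contains the prerequisites, and Section \ref{s2} the
construction of $E$. The cocycle is obtained in Section \ref{s3}
(Theorem \ref{main}), and the results of \cite{GM} follow (Corollaries
\ref{lift} and \ref{finite}). Section \ref{s4} illustrates the
construction in rank one.

\section{Pointed Hopf algebras and equivariant comodules}\label{s1}

We refer to \cite{Mo} for Hopf algebras and to \cite{EGNO} for tensor
categories. Comodules are left comodules, with coaction
$\rho(v)=v_{-1}\ot v_0$. We write $n_q=1+q+\dots+q^{n-1}$.

\subsection{Cocycle deformations}
A cocycle on a Hopf algebra $H$ is a convolution invertible form
$\sigma\colon H\ot H\to k$ with $\sigma(1,a)=\ep(a)=\sigma(a,1)$ and
$$(\sigma\ot\ep)*\sigma(m\ot 1)=(\ep\ot\sigma)*\sigma(1\ot m).$$
The coalgebra $H$ with multiplication $\sigma*m*\sigma^{-1}$ is a Hopf
algebra $H_\sigma$. Being a cocycle deformation is an equivalence
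relation. The identity functor, together with the maps
\begin{equation}\label{twist}
v\ot w\mapsto\sigma(v_{-1},w_{-1})\,v_0\ot w_0,
\end{equation}
is a monoidal equivalence from $H$-comodules to $H_\sigma$-comodules. In
other words, $H$ and $H_\sigma$ are monoidally Morita-Takeuchi
equivalent, or quasi-isomorphic.

\subsection{Generation in degree one}

\begin{Theorem}\cite[Theorem 2]{An}\label{gen}
A finite dimensional pointed Hopf algebra with abelian group of points
is generated by its group-like and skew-primitive elements.
\end{Theorem}

We shall apply this only to the groups $G$, $\widehat G$ and
$G\times\widehat G$, through the next two lemmas. Both are essentially
known; compare \cite[Section 5.11]{EGNO} and \cite{AG} for the first,
and \cite[Lemma 5.5]{AS1} and \cite[Section 3]{Me} for the second.

\begin{Lemma}\label{cat}
Let $\C$ be a finite tensor category whose semisimple objects form a
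tensor subcategory equivalent to $\Vect_\Gamma$, with $\Gamma$ abelian
and trivial associator. Let $\mathcal S$ be a class of objects which
contains all objects of length at most two and is closed under direct
sums, subquotients and tensor products. Then $\mathcal S$ contains every
object.
\end{Lemma}

\begin{proof}
The simple objects are invertible, so $\C$ is the category of finite
dimensional comodules over a finite dimensional coquasi-Hopf algebra $L$
with coradical $k\Gamma$ \cite[Proposition 6.1.14]{EGNO}. The associator
$\omega$ of $L$ restricts to a coboundary on $\Gamma$, so after a gauge
transformation it is trivial on $\Gamma$. The multiplication of $L$ is a
map of pointed coalgebras and therefore respects the coradical
filtration $(L_n)$. Modulo terms of lower filtration, the axiom
$$a_1(b_1c_1)\,\omega(a_2,b_2,c_2)=\omega(a_1,b_1,c_1)\,(a_2b_2)c_2$$
involves only the values of $\omega$ on $\Gamma$. Thus $\gr L$ is an
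ordinary bialgebra with coradical $k\Gamma$, hence a Hopf algebra. By
Theorem \ref{gen} it is generated in degrees $0$ and $1$. So $L$ is
spanned by products of elements of $L_1$, and as a comodule it is a
quotient of a sum of tensor powers of $L_1$. By the Taft-Wilson theorem
$L_1$ is a sum of comodules of dimension at most two. Hence
$L\in\mathcal S$, and every object embeds in a sum of copies of $L$.
\end{proof}

\begin{Lemma}\label{copointed}
Let $A=R\# kG$ be a finite dimensional Radford biproduct with coradical
$kG$, where $G$ is abelian. If $R^+=R\cap\ker\ep$ is nilpotent, then
$R\cong B(V)$, where $V$ is the space of primitives of $R$.
\end{Lemma}

\begin{proof}
The radical of $A$ is $J=R^+\# kG$. So $A^*$ is pointed with group
$\widehat G$, and its group-likes and skew-primitives vanish on $J^2$.
Let $v\in V\cap(R^+)^2$ be homogeneous of degree $g\in G$, so that
$\Delta(v)=v\ot 1+g\ot v$ in $A$. The functionals vanishing on $v$ form
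a subalgebra of $A^*$, which is all of $A^*$ by Theorem \ref{gen}. Thus
$V\cap(R^+)^2=0$.

Write $B(V)=T(V)/I$, where $I$ is a graded coideal in degrees $\ge 2$.
If the braided Hopf algebra map $T(V)\to R$ kills $I$ in degrees below
$n$, then it sends the degree $n$ part of $I$ into $V\cap(R^+)^2=0$. By
induction we get a map $B(V)\to R$. It is injective because it is
injective on primitives. It is surjective by Theorem \ref{gen}, since
the skew-primitives of $A$ lie in $kG+V\# kG$.
\end{proof}

\subsection{Equivariant comodules}
From now on $H$ is a finite dimensional pointed Hopf algebra with
abelian group of points $G$, and $\Gamma=G\times\widehat G$. The group
$G$ acts on $H$ by conjugation, and diagonally on tensor products. An
\emph{equivariant comodule} is an $H$-comodule with a $G$-action for
which $\rho$ is $G$-linear; $H$ itself is an example. The finite
dimensional ones form a finite tensor category $\M=\M(H)$, the
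$G$-equivariantization of the category of finite dimensional
$H$-comodules.

An element $v$ of an equivariant comodule is \emph{semi-invariant of
weight} $\gamma=(g,\chi)\in\Gamma$ if
$$\rho(v)=g\ot v,\qquad h\cdot v=\chi(h)v\quad(h\in G).$$
Since $H$ is pointed and $G$ is abelian, the semi-invariants span the
socle of the underlying comodule. In particular, every nonzero subobject
contains a nonzero one. Let $k_\gamma=kv_\gamma$ be the one-dimensional
object of weight $\gamma$. Recall that a comodule with one-dimensional
socle embeds in $H$.

Modules and bimodules over an algebra $E$ in $\M$ are taken in $\M$,
unless stated otherwise. An element $v$ of a bimodule is
\emph{$E$-normal} if it is semi-invariant, of weight $(g,\chi)$ say, and
$ve=(g\cdot e)v$ for all $e\in E$.

\begin{Definition}
A nonzero algebra $E$ in $\M$ is \emph{admissible} if
\begin{enumerate}
\item[(A1)] every semi-invariant of $E$ is a scalar, and
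\item[(A2)] every nonzero $E$-bimodule contains a nonzero $E$-normal
element.
\end{enumerate}
\end{Definition}

The algebra $k$ is admissible, and (A1) implies $\dim E\le\dim H$. For
$\gamma=(g,\chi)$ let $E_\gamma$ be the left module $E\ot k_\gamma$,
made into a bimodule by $v_\gamma e=(g\cdot e)v_\gamma$.

\begin{Lemma}\label{bimod}
Let $E$ be admissible. Then the $E_\gamma$ are the simple left
$E$-modules, and also the simple $E$-bimodules. The category of
$E$-bimodules, with $\ot_E$, satisfies the hypothesis on $\C$ in Lemma
\ref{cat}.
\end{Lemma}

\begin{proof}
By (A1) the semi-invariants of $E_\gamma$ are the multiples of
$v_\gamma$. So the left modules $E_\gamma$ are simple and pairwise
non-isomorphic. A nonzero semi-invariant in a left module, or a nonzero
normal element in a bimodule, generates a copy of some $E_\gamma$. This
proves the first assertion.

If $M$ is a left $E$-module and $P$ is projective in $\M$, then $M\ot P$
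has a filtration with projective factors $E\ot(k_\gamma\ot P)$, and so
is projective. Hence the left $E$-modules form an exact module category
over $\M$, which is indecomposable by the first assertion. Its dual, the
category of bimodules, is therefore a finite tensor category
\cite[Section 7.12]{EGNO}. Finally, the isomorphisms
$E_\gamma\ot_EE_\delta\to E_{\gamma\delta}$,
$v_\gamma\ot v_\delta\mapsto v_{\gamma\delta}$, are associative.
\end{proof}

\section{Ore extensions of admissible algebras}\label{s2}

Let $E$ be admissible. An \emph{extension of weight} $\gamma=(g,\chi)$
is a bimodule $X\supset E$ with $X/E\cong E_\gamma$. It is
\emph{essential} if all its semi-invariants lie in $E$. Lifting
$v_\gamma$ to a $G$-eigenvector $x$, we have $X=E\oplus Ex$ and
$$h\cdot x=\chi(h)x,\qquad \rho(x)=g\ot x+u,\qquad
xe=(g\cdot e)x+\partial(e),$$
where $u\in H\ot E$ and $\partial$ is a skew derivation of $E$.
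Equivariance gives
\begin{equation}\label{equiv}
h\cdot u=\chi(h)u,\qquad h\cdot\partial(e)=\chi(h)\,\partial(h\cdot e).
\end{equation}
Let $E[x]=\bigoplus_{n\ge0}Ex^n$ be the Ore extension with the above
commutation rule. That rule already holds in $X$, so the action and the
coaction extend multiplicatively and make $E[x]$ an infinite dimensional
equivariant comodule algebra.

Put $q=\chi(g)$ and $y=g\ot x$. On
$H\ot E[x]=\bigoplus_i(H\ot E)y^i$, left multiplication by $\rho(x)$ is
the sum of the operators
$$T(wy^i)=(g\cdot w)y^{i+1},\qquad D(wy^i)=(uw+\tilde\partial w)y^i,$$
where $\tilde\partial(a\ot e)=ga\ot\partial(e)$. By (\ref{equiv}) we have
$TD=qDT$. The $q$-binomial theorem, applied here and in the same way to
left multiplication by $x$ on $E[x]$, yields
\begin{equation}\label{binom}
\rho(x^n)=\sum_{j=0}^n\binom nj_q u_j\,y^{n-j},\qquad
x^ne=\sum_{j=0}^n\binom nj_q\partial^j(g^{n-j}\cdot e)\,x^{n-j},
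\end{equation}
where $u_j=D^j(1)\in H\ot E$, so that $u_0=1$ and $u_1=u$.

\begin{Lemma}\label{degree}
A semi-invariant of degree $n\ge1$ in $E[x]$ has scalar leading
coefficient and weight $\gamma^n$. If $X$ is essential, then such an
element can exist only when $n_q=0$, and moreover $q\ne1$.
\end{Lemma}

\begin{proof}
By (\ref{binom}) the leading coefficient is a semi-invariant of $E$,
hence a scalar, and the weight is $\gamma^n$. Normalize the element to
$p=x^n+ex^{n-1}+\cdots$. Comparing coefficients of $x^{n-1}$ in
$\rho(p)=g^n\ot p$ and in $h\cdot p=\chi(h)^np$ gives
$$n_qu+\rho(e)=g\ot e,\qquad h\cdot e=\chi(h)e.$$
So $n_qx+e$ is a semi-invariant of $X$, and if $X$ is essential then
$n_q=0$. If also $q=1$, then $n_q=n$ never vanishes. The infinite
dimensional comodule $E[x]$ would then have socle $k$ and embed in $H$,
which is absurd.
\end{proof}

\begin{Lemma}\label{comm}
Let $M$ be an $E[x]$-bimodule in equivariant comodules, of any
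dimension. If $v\in M$ is $E$-normal of weight $(h,\psi)$, then
$v'=vx-\chi(h)xv$ is $E$-normal of weight $(hg,\psi\chi)$.
\end{Lemma}

\begin{proof}
Normality and (\ref{equiv}) give
$(h\ot v)u=(h\cdot u)(h\ot v)=\chi(h)u(h\ot v)$. So the terms with $u$
cancel in $\rho(v')$, leaving $hg\ot v'$. Clearly $G$ acts on $v'$ by
$\psi\chi$. Again by (\ref{equiv}),
\[v'e-(hg\cdot e)v'=
\bigl(h\cdot\partial(e)-\chi(h)\partial(h\cdot e)\bigr)v=0.\qedhere\]
\end{proof}

\begin{Proposition}\label{step}
If an admissible algebra $E$ has an essential extension, then there is
an admissible algebra of larger dimension.
\end{Proposition}

\begin{proof}
Let $X$ be essential. By Lemma \ref{degree} the root of unity $q$ has
order $N\ge2$. For $n=N$ only the terms $j=0$ and $j=N$ survive in
(\ref{binom}), so $E\oplus Ex^N$ is an extension of weight $\gamma^N$.
As $\chi^N(g^N)=1$, Lemma \ref{degree} shows that this extension is not
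essential. Hence there is a semi-invariant
$$z=x^N-b,\qquad b\in E,\qquad h\cdot b=\chi(h)^Nb\quad(h\in G).$$

\emph{The element $z$ is $E$-normal.} By (\ref{binom}),
$d(e)=ze-(g^N\cdot e)z$ lies in $E$. We have
$$d(ee')=d(e)e'+(g^N\cdot e)d(e'),$$
$$\rho(d(e))=g^Ne_{-1}\ot d(e_0),\qquad
h\cdot d(e)=\chi(h)^Nd(h\cdot e).$$
So $d(E)$ is a subobject of $E$, and $d$ commutes with the action of
$g$. If $d\ne0$, then $d(t)=1$ for some $t\in E$ by (A1). Averaging over
$\langle g\rangle$, we may assume $g\cdot t=t$. Then $d(F(t))=F'(t)$ for
every polynomial $F$. In characteristic zero this is impossible for the
minimal polynomial of $t$. Thus $d=0$.

\emph{The element $z$ commutes with $x$.} Since $\chi(g^N)=1$, Lemma
\ref{comm} shows that $zx-xz$ is semi-invariant. Since $g\cdot b=b$, it
equals $xb-bx=\partial(b)\in E$, so it is a scalar. But $g$ multiplies
it by $q^{N+1}=q\ne1$, so it is zero.

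It follows that $E[x]z$ is a two-sided ideal and a subobject. Put
$E'=E[x]/E[x]z$. Division by the monic polynomial $z$ identifies $E'$,
as an object of $\M$, with the subobject $\bigoplus_{n<N}Ex^n$ of
$E[x]$. So $\dim E'=N\dim E$. As $n_q\ne0$ for $0<n<N$, Lemma
\ref{degree} gives (A1) for $E'$.

\emph{The algebra $E'$ satisfies} (A2). A nonzero $E'$-bimodule contains
an $E$-normal element $v\ne0$, of weight $(h,\psi)$ say. Put $v^{(0)}=v$
and
$$v^{(j+1)}=v^{(j)}x-\chi(h)q^jxv^{(j)}.$$
By Lemma \ref{comm}, $v^{(j)}$ is $E$-normal of weight
$(hg^j,\psi\chi^j)$. Left and right multiplication by $x$ commute, and
$\prod_{j=0}^{N-1}(r-q^js)=r^N-s^N$ for commuting $r$ and $s$. Hence
$$v^{(N)}=vx^N-\chi(h)^Nx^Nv=vb-(h\cdot b)v=0.$$
The last nonzero $v^{(j)}$ satisfies $v^{(j)}x=(hg^j\cdot x)v^{(j)}$, so
it is $E'$-normal.
\end{proof}

\begin{Theorem}\label{inj}
There is an admissible algebra which is injective as an $H$-comodule.
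\end{Theorem}

\begin{proof}
Take an admissible algebra $E$ of maximal dimension. By Proposition
\ref{step} it has no essential extension. Let $\mathcal S$ be the class
of bimodules which are semisimple as left $E$-modules in $\M$. It
contains the $E_\gamma$ and is closed under direct sums and
subquotients. It is also closed under $\ot_E$: if
$Y\cong\bigoplus_iE_{\gamma_i}$ as a left module, then
$X\ot_EY\cong\bigoplus_iX\ot k_{\gamma_i}$ as a left module.

Let $X$ be a bimodule of length two. To show that $X\in\mathcal S$ we
may tensor it with an invertible $E_\delta$, and so assume that it is an
extension of $E$. It is not essential, so it contains a semi-invariant
$v\notin E$. The left module $Ev$ is simple, so $X=E\oplus Ev$ lies in
$\mathcal S$.

By Lemmas \ref{cat} and \ref{bimod}, every bimodule lies in
$\mathcal S$. In particular, the left submodule $E\ot1\ot1$ of the
bimodule $E\ot H\ot E$ is a direct summand. The comodule $E\ot H\ot E$
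is injective because $H$ is, and hence so is $E$.
\end{proof}

\section{Main Results}\label{s3}

\begin{Theorem}\label{main}
Let $H$ be a finite dimensional pointed Hopf algebra with abelian group
of points $G$. Then there are a cocycle $\sigma$ on $H$ and a crossed
$kG$-module $V$ such that $H_\sigma\cong\gr H\cong B(V)\# kG$.
\end{Theorem}

\begin{proof}
Take $E$ as in Theorem \ref{inj}. The smash product $E\# kG$ is an
$H$-comodule algebra with $\rho(e\# g)=e_{-1}g\ot(e_0\# g)$. As a
comodule it is injective, with socle $kG$. Choose a $G$-invariant
functional $f$ on $E$ with $f(1)=1$. The map
$$E\# kG\to H,\qquad e\# g\mapsto f(e_0)\,e_{-1}g,$$
is $H$-colinear and $kG$-bilinear. It is the identity between the socles
of two injective comodules, so it is bijective. Use it to identify the
two spaces, and write $\circ$ for the product of $E\# kG$.

Put $\tau(a,b)=\ep(a\circ b)$. From
$\Delta(a\circ b)=a_1b_1\ot(a_2\circ b_2)$ we get
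$$a\circ b=a_1b_1\,\tau(a_2,b_2).$$
Since $g\circ a=ga$ and $a\circ g=ag$ for $g\in G$, the form $\tau$ is
$G$-invariant and
\begin{equation}\label{triv}
\tau(g,a)=\ep(a)=\tau(a,g).
\end{equation}
In particular $\tau$ is convolution invertible on the coradical of
$H\ot H$, hence invertible. Its inverse $\sigma$ is again $G$-invariant
and satisfies (\ref{triv}). Applying $\ep$ to the associative law for
$\circ$ gives
$$\tau(m\ot1)*(\tau\ot\ep)=\tau(1\ot m)*(\ep\ot\tau),$$
and taking inverses shows that $\sigma$ is a cocycle.

Let $A=H_\sigma$. Its product is $\sigma(a_1,b_1)\,a_2\circ b_2$. By
(\ref{triv}), multiplication by elements of $G$ is the same in $A$ as in
$H$, and $\gr A=\gr H$. As $\sigma$ is $G$-invariant, (\ref{twist}) is a
monoidal equivalence $\M(H)\to\M(A)$. It turns $E$ into a $G$-stable
left coideal subalgebra $R$ of $A$, with $A=\bigoplus_{g\in G}Rg$, and
it identifies $E$-bimodules with $R$-bimodules. By (\ref{triv}) it does
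not alter products in which one factor is semi-invariant. So $R$ is
admissible in $\M(A)$.

For $r\in R^+$ we have $\Delta(r)\in r\ot1+A\ot R^+$. Hence the ideal
$R^+kG$ is a coideal, it is the kernel of a Hopf algebra projection
$A\to kG$, and $R$ consists of coinvariants. By \cite{Ra} and a count of
dimensions, $A$ is the Radford biproduct $R\# kG$.

By Lemma \ref{bimod} the bimodule $R\ot R$ has a filtration with factors
$R_\gamma$. Forget the action and the coaction, and apply the right
exact functor $-\ot_RR/R^+$. We obtain a filtration of the left module
$R$ whose factors are quotients of the modules
$R_\gamma/R_\gamma R^+\cong R/R^+$. So $R^+$ is nilpotent, and
$A\cong B(V)\# kG$ by Lemma \ref{copointed}. This Hopf algebra is
coradically graded, and therefore $A\cong\gr A=\gr H$.
\end{proof}

The Nichols algebra of a crossed $kG$-module of special finite Cartan
type is finite dimensional \cite[Theorem 5.1]{AS2}, \cite{He}. So the
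next statement contains \cite[Theorem 3.3]{GM}.

\begin{Corollary}\label{lift}
Let $G$ be a finite abelian group and $V$ a crossed $kG$-module with
$\dim B(V)<\infty$. Then any two liftings of $B(V)\# kG$ are
\begin{enumerate}
\item cocycle deformations of each other, and
\item monoidally Morita-Takeuchi equivalent.
\end{enumerate}
\end{Corollary}

\begin{proof}
By Theorem \ref{main} each lifting is a cocycle deformation of
$B(V)\# kG$. The second assertion follows from (\ref{twist}).
\end{proof}

We also recover \cite[Corollary 3.4]{GM}, without its restriction on the
order of $G$.

\begin{Corollary}\label{finite}
A finite dimensional pointed Hopf algebra $H$ with abelian group of
points is a cocycle deformation of $\gr H$, and is quasi-isomorphic to
it. In each dimension, these Hopf algebras form finitely many
quasi-isomorphism classes.
\end{Corollary}

\begin{proof}
Only the last assertion remains. In Theorem \ref{main} both $|G|$ and
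$\dim V$ are at most $\dim H$, and $V$ is determined by a list of
$\dim V$ elements of $G\times\widehat G$.
\end{proof}

\section{An example}\label{s4}

Let $q$ have order $N\ge2$, let $\mu\in k$, and let $H$ be generated by
a group-like $g$ of order $Np$ and an element $a$ with
$$ga=qag,\qquad a^N=\mu(1-g^N),\qquad\Delta(a)=a\ot1+g\ot a.$$
The algebra $k$ has the essential extension $k\oplus kx$ with
$g\cdot x=qx$, $u=a\ot1$ and $\partial=0$. By (\ref{binom}),
$\rho(x^N)=g^N\ot x^N+\mu(1-g^N)\ot1$, so $z=x^N-\mu$ is semi-invariant.
The construction ends after one step, with $E=k[x]/(x^N-\mu)$. The
functional $f(x^i)=\delta_{i,0}$, $0\le i<N$, identifies $x^i\# g^j$
with $a^ig^j$, and for $0\le i,r<N$
$$\tau(a^ig^j,a^rg^s)=\delta_{i+r,0}+\mu\,q^{jr}\delta_{i+r,N}.$$
This is the cocycle of \cite[Example 5.1]{GM}, which deforms $\gr H$
into $H$.

\end{document}
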